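\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\mathcal{H}}

\title{On spectra of spinal groups and pairs of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grigorchuk, Nagnibeda and P\'erez determined the spectrum of the orbital Schreier graphs of all spinal groups acting on the $d$-regular rooted tree. We give a short proof of their theorem. It rests on two identities for the averaging operators of the two finite subgroups that generate the group, and it needs no determinants, no Schur complements and no approximation by finite graphs.

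The same identities give their theorems on the density of states, on Cayley graphs for $d=2$, and on the completeness of finitely supported eigenfunctions for $d\ge3$. We obtain the last of these for every boundary point, where the original statement covers almost every one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Groups acting on rooted trees are one of the few sources of infinite regular graphs whose spectrum is known exactly. Bartholdi and Grigorchuk~\cite{BG00} found among their Schreier graphs examples whose spectrum is described by the Julia set of a quadratic polynomial. They placed the Markov operator in a pencil with several parameters, and related its determinants on consecutive levels of the tree through a Schur complement. This remains a standard method; see~\cite{LH26} for a recent application. Grigorchuk, Nagnibeda and P\'erez~\cite{GNP} carried it out for all spinal groups. The purpose of this paper is to reach their results by a shorter route.

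Let $d\ge2$, $m\ge1$ and $X=\{0,\dots,d-1\}$. A spinal group $G$ with these parameters acts on finite and infinite words over $X$, and has a generating set $S$ with $d^m+d-2$ elements (see Section~\ref{sec:preliminaries}). We write $M_n$ for the Markov operator of the Schreier graph on $X^n$, and $M_\xi$ for that of the Schreier graph on the orbit of $\xi\in X^\N$. The spectrum of the Markov operator of the Cayley graph is denoted by $\spec(G)$.

We prove four theorems, which correspond to Theorems 1.1, 1.5, 1.6 and 1.8 of~\cite{GNP}. The first concerns the binary tree. For $m=2$ it was also proved by Dudko and Grigorchuk~\cite{DG17,DG20}.

\begin{restatable}{thm}{thmcayley}
\label{thm:cayley}
If $d=2$ and $m\ge2$, then every spinal group $G$ and every $\xi\in X^\N$ satisfy
\[
\spec(G)=\spec(M_\xi)=[-2^{1-m},0]\cup[1-2^{1-m},1].
\]
\end{restatable}

The second is the central result of~\cite{GNP}. To state it, put
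\[
F(x)=x^2-d(d-1),\qquad
\psi(t)=\frac{|S|^2t^2-|S|(|S|-2)t-(|S|+d-2)}{d^{m-1}},
\]
\[
D=\bigcup_{n\ge0}F^{-n}(0),\qquad \beta=\frac{|S|-d}{|S|},\qquad \Sigma^0=\{\beta\}\cup\psi^{-1}(D).
\]

\begin{restatable}{thm}{thmschreier}
\label{thm:schreier}
For every spinal group with $d\ge2$ and $m\ge1$, and every $\xi\in X^\N$,
\[
\spec(M_\xi)=\{\beta\}\cup\psi^{-1}\bigl(\overline D\bigr).
\]
If $d=2$, this set is $[-2^{1-m},0]\cup[1-2^{1-m},1]$. If $d\ge3$, it is the disjoint union of the countable set $\Sigma^0$ and a Cantor set of Lebesgue measure zero. In that case the points of $\Sigma^0$ are isolated in the spectrum, and the Cantor set is the set of their accumulation points.
\end{restatable}

The other two theorems deal with measures. The \emph{density of states} $\nu$ is the weak limit of the measures $\nu_n$ that give mass $d^{-n}$ to each eigenvalue of $M_n$, counted with multiplicity.

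\begin{restatable}{thm}{thmdos}
\label{thm:dos}
If $d=2$, then $\nu$ is absolutely continuous, with density
\[
\frac{|2^{m-1}-1-2^mt|}{\pi\sqrt{t(1-t)(2^mt+2)(2^mt+2-2^m)}}
\]
on $\spec(M_\xi)$ and zero elsewhere. If $d\ge3$, then
\[
\nu=\frac{d-2}{d}\,\delta_\beta+\sum_{k\ge0}\frac{d-2}{d^{k+2}}\sum_{t\in\psi^{-1}(F^{-k}(0))}\delta_t .
\]
\end{restatable}

\begin{restatable}{thm}{thmpp}
\label{thm:pp}
Let $d\ge3$ and $m\ge1$. For every spinal group $G$ and every $\xi\in X^\N$, the space $\ell^2(G\xi)$ has an orthonormal basis of finitely supported eigenfunctions of $M_\xi$, and the set of eigenvalues is $\Sigma^0$. In particular, all spectral measures of $M_\xi$ are concentrated on $\Sigma^0$.
\end{restatable}

In~\cite{GNP}, Theorem~\ref{thm:pp} is proved for $\xi$ in an explicit set of full measure, all of whose points have one-ended Schreier graphs.

Let us compare the arguments. The proof of Theorem~\ref{thm:schreier} in~\cite{GNP} computes a rational map of two variables, uses it to factor a two-parameter determinant on each level, and passes to the boundary by weak containment and amenability. We work on the infinite graph from the start, with the projections $P$ and $Q$ that average over the two finite subgroups generating $G$. For $H=d(P+Q-1)$ one has
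\[
\psi(M_\xi)=F(H_\xi),\qquad F(H_\xi)\,J=J\,H_{\sigma\xi},
\]
where $\sigma$ is the shift and $J$ is the isometry onto the functions that do not depend on the first letter. Each identity takes a line or two to check. The first removes the parameter $m$, and the second can be iterated. Theorem~\ref{thm:pp} then needs neither explicit bases of eigenspaces nor symmetries of the graphs: each Dirac function turns out to be a weak limit of finite sums of finitely supported eigenfunctions. Beyond basic spectral theory, the only results we quote are the amenability of $G$ and Hulanicki's theorem. They are used, as in~\cite{GNP}, for one inclusion in Theorem~\ref{thm:cayley}.

Several ideas are borrowed. The operator $(P+Q-1)^2$ is a classical tool in the theory of two projections; see~\cite{Hal69,BoS10}. For $d=2$, the involution $2Q-1$ appears in~\cite{DG17,DG20,GNP}. Section~\ref{sec:projections} is an instance of spectral decimation~\cite{RT83,MT03}. The closest model is the work of Quint~\cite{Qui09}, who studies the Pascal graph by intertwining its adjacency operator with a quadratic polynomial in that operator. Completeness of finitely supported eigenfunctions was proved for Sierpi\'nski lattices by Teplyaev~\cite{Tep98}. A direct renormalization of the infinite graphs in the case $d\ge3$, $m=1$ is announced in the introduction of~\cite{GNP}; see also the thesis of P\'erez~\cite{Per20}. We have not been able to compare our arguments with the text of that thesis, and we claim no priority for $m=1$.

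Section~\ref{sec:preliminaries} introduces the groups and their projections, and Section~\ref{sec:projections} proves the two identities and the resulting recurrence. Theorems~\ref{thm:schreier} and~\ref{thm:dos} are proved in Section~\ref{sec:schreier}, Theorem~\ref{thm:pp} in Section~\ref{sec:pp}, and Theorem~\ref{thm:cayley} in Section~\ref{sec:cayley}.

\section{Preliminaries}
\label{sec:preliminaries}

\begin{dfn}(\textbf{Spinal groups}, see~\cite{BS01,GNP})
Let $A=\Z/d\Z$ act on $X$ by addition modulo $d$, and let $B=(\Z/d\Z)^m$. Fix epimorphisms $\omega_0,\omega_1,\ldots\colon B\to A$ such that $\bigcap_{j\ge i}\Ker\omega_j$ is trivial for each $i$. Both groups act on finite and infinite words over $X$. The group $A$ acts on the first letter. An element $b\in B$ acts by
\[
(d-1)^n\,0\,x\,w\longmapsto(d-1)^n\,0\,\bigl(\omega_n(b)x\bigr)\,w\qquad(n\ge0,\ x\in X),
\]
and fixes all words that are not of this form. The \emph{spinal group} $G$ is the group generated by these transformations, and $S=(A\cup B)\setminus\{1\}$. We put $q=|B|=d^m$, so that $|S|=q+d-2$.
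\end{dfn}

The orbit $G\xi$ of $\xi\in X^\N$ consists of the sequences that differ from $\xi$ in finitely many places. Indeed, a generator changes at most one letter. Conversely, each set $X^nw$ lies in a single orbit, by induction on $n$: the group $A$ is transitive on $Xw$, and for $n\ge1$ the group $B$ joins the sets $X^nxw$, $x\in X$, through the points $(d-1)^{n-1}0xw$. In particular $G\xi=X\times G(\sigma\xi)$, where $\sigma$ deletes the first letter.

\begin{dfn}(\textbf{Markov operator and projections})
If $G$ acts on a set $V$, the \emph{Markov operator} on $\ell^2(V)$ is $Mf(v)=\frac1{|S|}\sum_{s\in S}f(sv)$. Let $P$ and $Q$ be the orthogonal projections that average a function over $A$-orbits and over $B$-orbits, respectively. We express $M$ through them, and define a second operator $H$:
\begin{equation}
\label{eq:MH}
M=\frac{dP+qQ-2}{|S|},\qquad H=d(P+Q-1).
\end{equation}
These operators carry the subscript $\xi$ when $V=G\xi$, and the subscript $n$ when $V=X^n$. We also use~\eqref{eq:MH} to define $M$ and $H$ for any pair of orthogonal projections on a Hilbert space. Since $0\le P+Q\le2$, the spectrum of $H$ always lies in $I=[-d,d]$.
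\end{dfn}

\begin{dfn}(\textbf{Lift})
Let $P',Q'$ be orthogonal projections on a Hilbert space $\CH'$. Let $\CH=(\CH')^d$, and let $J\colon\CH'\to\CH$ be the isometry $Jg=d^{-1/2}(g,\dots,g)$. The \emph{lift} of $(P',Q')$ is the pair of projections on $\CH$ given by
\begin{equation}
\label{eq:lift}
P=JJ^*,\qquad Q(f_0,\dots,f_{d-1})=(P'f_0,\ f_1,\dots,f_{d-2},\ Q'f_{d-1}).
\end{equation}
\end{dfn}

We identify a function $f$ on words with the tuple of functions $f_x(w)=f(xw)$, $x\in X$.

\begin{lem}
\label{lem:lift}
The pair $(P_\xi,Q_\xi)$ is the lift of $(P_{\sigma\xi},Q_{\sigma\xi})$. For $n\ge1$, the pair $(P_n,Q_n)$ is the lift of $(P_{n-1},Q_{n-1})$.
\end{lem}
\begin{proof}
Both $P$ and $JJ^*$ average over the first letter. Since every $\omega_n$ is onto, the nontrivial $B$-orbits are exactly the sets $(d-1)^n0Xw$. Hence the $B$-orbit of a word $xw$ is $x(Aw)$ if $x=0$, is $\{xw\}$ if $0<x<d-1$, and is $x(Bw)$ if $x=d-1$. This is the formula for $Q$.
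\end{proof}

\section{Spectra of pairs of projections}
\label{sec:projections}

To treat $M$ and $H$ together, we set, for $r>0$,
\[
L_r=dP+rQ,\qquad p_r(u)=\frac dr(u-d)(u-r)-d(d-1).
\]
Only the values $r=q$ and $r=d$ will be used. For these,
\begin{equation}
\label{eq:dictionary}
L_q=|S|M+2,\quad p_q(|S|t+2)=\psi(t),\qquad\quad L_d=H+d,\quad p_d(x+d)=F(x).
\end{equation}

\begin{lem}
\label{lem:identities}
Any pair of orthogonal projections satisfies $p_r(L_r)=F(H)$. If $(P,Q)$ is the lift of $(P',Q')$ and $H'=d(P'+Q'-1)$, then moreover $F(H)J=JH'$.
\end{lem}
\begin{proof}
Expanding with $P^2=P$ and $Q^2=Q$ gives
\[
\frac1{dr}(L_r-d)(L_r-r)=PQ+QP-P-Q+1=(P+Q-1)^2,
\]
which is the first identity. Now multiply on the right by $J$. Since $PJ=J$, we get
\[
H^2J=d^2PQJ=d^2J(J^*QJ)=d\,J(P'+Q'+d-2)=J\bigl(H'+d(d-1)\bigr).\qedhere
\]
\end{proof}

Recall that $u$ is in the spectrum of a bounded self-adjoint operator $L$ if and only if there are \emph{approximate eigenvectors}, that is, unit vectors $f_k$ with $(L-u)f_k\to0$.

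\begin{prop}
\label{prop:recurrence}
Let $(P,Q)$ be the lift of $(P',Q')$, let $u\in\R\setminus\{0,r\}$ and put $y=p_r(u)$. Then $u\in\spec(L_r)$ if and only if $y\in\spec(H')$. Moreover, $\dim\Ker(L_r-u)=\dim\Ker(H'-y)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:identities} we have $p_r(L_r)J=JH'$, and by taking adjoints $J^*p_r(L_r)=H'J^*$. The assumption on $u$ makes both $rQ-u$ and $rQ+u-r$ invertible.

Let $f_k$ be unit vectors with $(L_r-u)f_k\to0$. Then
\[
(H'-y)J^*f_k=J^*\bigl(p_r(L_r)-p_r(u)\bigr)f_k\to0 .
\]
The vectors $J^*f_k$ do not tend to $0$, as otherwise $Pf_k\to0$ and hence $(rQ-u)f_k\to0$. So $H'-y$ is not invertible.

Conversely, the operator $T=(L_r+u-d-r)J=(rQ+u-r)J$ is bounded below, and
\[
(L_r-u)\,T=\frac rd\bigl(p_r(L_r)-p_r(u)\bigr)J=\frac rd\,J(H'-y).
\]
Thus, after normalization, $T$ sends approximate eigenvectors of $H'$ for $y$ to approximate eigenvectors of $L_r$ for $u$.

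Applied to true eigenvectors, the two arguments show that $J^*$ and $T$ inject each of the two kernels into the other.
\end{proof}

Put $\gamma=-2/|S|$. Under~\eqref{eq:dictionary}, the excluded values $u=0$ and $u=r$ become $\gamma$ and $\beta$ for $M$, and $-d$ and $0$ for $H$. We record that
\begin{equation}
\label{eq:values}
\psi(\gamma)=\psi(1)=F(\pm d)=d,\qquad \psi(\beta)=F(0)=-d(d-1).
\end{equation}

\begin{cor}
\label{cor:recurrence}
Let $(P,Q)$ be the lift of $(P',Q')$.
\begin{itemize}
\item[(a)] For real $t\notin\{\beta,\gamma\}$, we have $t\in\spec(M)$ if and only if $\psi(t)\in\spec(H')$.
\item[(b)] For real $x\notin\{0,-d\}$, we have $x\in\spec(H)$ if and only if $F(x)\in\spec(H')$.
\end{itemize}
In both cases the corresponding eigenspaces have the same dimension.
\end{cor}

\section{Spectra of Schreier graphs}
\label{sec:schreier}

Before iterating Corollary~\ref{cor:recurrence}, we need the standard description of the set $K=\bigcap_{n\ge0}F^{-n}(I)$, and one eigenvalue to start from. Note that $\pm d\in K\setminus D$ by~\eqref{eq:values}.

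\begin{lem}
\label{lem:julia}
If $d=2$, then $\overline D=I$. If $d\ge3$, then $K$ is a Cantor set of measure zero, it is disjoint from $D$, and it is the set of accumulation points of $D$.
\end{lem}
\begin{proof}
For $d=2$, this follows from $F^n(2\cos\theta)=2\cos(2^n\theta)$.

Let $d\ge3$. The inverse branches $y\mapsto\pm\sqrt{y+d(d-1)}$ of $F$ map $I$ onto two disjoint subintervals of $I$, with derivative at most $c=1/(2\sqrt{d(d-2)})<1/2$ in absolute value. So $F^{-n}(I)$ consists of $2^n$ disjoint closed intervals of length at most $2dc^n$. Each of them contains two intervals of the next generation and one point of $F^{-n}(0)$. Hence $K$ is a Cantor set of measure zero contained in $\overline D$. It is disjoint from $D$ because $F(0)\notin I$. Finally, each $F^{-n}(I)$ contains all but finitely many points of $D$, so $D$ accumulates only on $K$.
\end{proof}

\begin{lem}
\label{lem:seed}
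Let $d\ge3$. For every $\zeta\in X^\N$ there is a finitely supported $\varphi_\zeta\in\ell^2(G\zeta)$ with
\[
P\varphi_\zeta=0,\qquad Q\varphi_\zeta=\varphi_\zeta,\qquad \varphi_\zeta(\zeta)=1,\qquad \|\varphi_\zeta\|^2\le2d.
\]
In particular, $H_\zeta\varphi_\zeta=0$ and $M_\zeta\varphi_\zeta=\beta\varphi_\zeta$.
\end{lem}
\begin{proof}
Let $g$ and $h$ be the indicator functions of the $A$-orbit and of the $B$-orbit of $\sigma\zeta$. Each of these orbits has at most $d$ points. By~\eqref{eq:lift}, the functions
\[
(\delta_0-\delta_j)\otimes g,\qquad(\delta_{d-1}-\delta_j)\otimes h\qquad(0<j<d-1)
\]
on $X\times G(\sigma\zeta)$ are killed by $P$ and fixed by $Q$. Whatever the first letter of $\zeta$ is, one of them takes the value $\pm1$ at $\zeta$. Take that one, with the appropriate sign.
\end{proof}

\thmschreier*
\begin{proof}
We first show that $\spec(H_\xi)=\overline D$ for all $\xi$.

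Let $d\ge3$. By Lemma~\ref{lem:seed}, $0\in\spec(H_\xi)$ for all $\xi$. Since $-d\notin D$, Corollary~\ref{cor:recurrence}(b) and induction on $n$ give $F^{-n}(0)\subset\spec(H_\xi)$ for all $n$ and $\xi$. Hence $\overline D\subset\spec(H_\xi)$. Conversely, let $x\in\spec(H_\xi)\setminus D$, so that the forward orbit of $x$ avoids $0$. By the same corollary, $F^n(x)\in\spec(H_{\sigma^n\xi})\subset I$ until the orbit reaches $-d$. If it ever does, it stays at $d$ afterwards. Therefore $x\in K\subset\overline D$.

Let $d=2$. The operator $2P-1$ exchanges the two points of each $A$-orbit. The operator $2Q-1$ does the same for each nontrivial $B$-orbit, and fixes the remaining points. Their sum $H_\xi$ is thus the adjacency operator of an infinite connected $2$-regular graph, which is a line or a half-line with a loop at its end. Restricting $k\mapsto e^{ik\theta}$ to longer and longer segments gives approximate eigenvectors for $2\cos\theta$. So $\spec(H_\xi)=I=\overline D$.

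By Corollary~\ref{cor:recurrence}(a), the sets $\spec(M_\xi)$ and $\Sigma=\{\beta\}\cup\psi^{-1}(\overline D)$ now agree outside $\{\beta,\gamma\}$. Both points lie in $\Sigma$, by~\eqref{eq:values}. It remains to describe $\Sigma$ and to see that both points lie in the spectrum. As the spectrum is closed, the latter is automatic for a point that is not isolated in $\Sigma$.

If $d=2$, then
\begin{equation}
\label{eq:binary}
2+\psi(t)=2t(qt+2-q),\qquad 2-\psi(t)=2(1-t)(qt+2).
\end{equation}
Hence $\psi^{-1}(I)=[-2/q,0]\cup[1-2/q,1]$. This set contains $\beta=1-2/q$, so it equals $\Sigma$, and it has no isolated points.

If $d\ge3$, then $\psi(\beta)<-d$. So $\psi^{-1}(I)$ consists of two disjoint closed intervals that miss $\beta$, and $\psi$ maps each of them diffeomorphically onto $I$. Lemma~\ref{lem:julia} now gives the stated description of $\Sigma$, with Cantor set $\psi^{-1}(K)$. The point $\gamma$ belongs to this Cantor set, so it is not isolated. The point $\beta$ is an eigenvalue by Lemma~\ref{lem:seed}.
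\end{proof}

The finite graphs played no part in this proof, but the same recurrence gives their spectra, and with them the density of states.

\begin{prop}
\label{prop:finite}
For $n\ge1$, the eigenvalues of $M_n$ are $1$, which is simple, $\beta$, of multiplicity $(d-2)d^{n-1}+1$, and, for $0\le k\le n-2$, the $2^{k+1}$ points of $\psi^{-1}(F^{-k}(0))$, each of multiplicity $(d-2)d^{n-k-2}+1$.
\end{prop}
\begin{proof}
For $n\ge1$ we have $\rk P_n=d^{n-1}$ and, by~\eqref{eq:lift}, $\rk(1-Q_{n+1})=\rk(1-P_n)+\rk(1-Q_n)$. Since $Q_1=1$, it follows that $\rk(1-Q_n)=d^{n-1}-1$. So $\Ker P_n\cap\Ker(1-Q_n)$ has dimension at least $(d-2)d^{n-1}+1$. On this space $M_n=\beta$ and $H_n=0$.

The set $D$ lies in $(-d,d)$, whereas $F(0)=\psi(\beta)\le-d$. Thus $0$ is not periodic under $F$, and each point of $D$ has two preimages under $F$ and two under $\psi$. The sets $\psi^{-1}(F^{-k}(0))$ are therefore pairwise disjoint and have $2^{k+1}$ points. By~\eqref{eq:values} they avoid $1$, $\beta$ and $\gamma$. Apply part (a) of Corollary~\ref{cor:recurrence} once and part (b) $k$ times. This shows that the multiplicity in $M_n$ of a point of $\psi^{-1}(F^{-k}(0))$ is $\dim\Ker H_{n-k-1}$.

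The constants have eigenvalue $1$, so all the stated multiplicities are lower bounds. They are exact, and there are no other eigenvalues, because their sum is
\[
1+\sum_{j=0}^{n-1}2^j\bigl((d-2)d^{n-1-j}+1\bigr)=1+(d^n-2^n)+(2^n-1)=d^n.\qedhere
\]
\end{proof}

\thmdos*
\begin{proof}
Let $d\ge3$. By Proposition~\ref{prop:finite}, the $\nu_n$-mass of each point of $\Sigma^0$ converges to the stated value. These values add up to $\frac{d-2}d\sum_{j\ge0}(2/d)^j=1$, so the probability measures $\nu_n$ converge to the stated measure.

Let $d=2$. All eigenvalues of $M_n$ are simple. Apart from $1$ and $\beta$, they are the preimages under $\psi$ of the points $2\cos(\pi j/2^{n-1})$ with $0<j<2^{n-1}$. These points equidistribute on $I$ with density $1/(\pi\sqrt{4-x^2})$, and each branch of $\psi^{-1}$ carries half of the mass. So $\nu$ has density $|\psi'|/(2\pi\sqrt{4-\psi^2})$ on $\psi^{-1}(I)$. By~\eqref{eq:binary}, this is the stated function.
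\end{proof}

\section{Pure point spectrum and eigenfunctions}
\label{sec:pp}

Throughout this section $d\ge3$. For $\zeta\in X^\N$ and $n\ge0$, let
\[
U_n(\zeta)=\ell^2(X^n)\otimes\C\varphi_\zeta ,
\]
with $\varphi_\zeta$ as in Lemma~\ref{lem:seed}. This is a finite-dimensional space of finitely supported functions on the orbit $X^n\times G\zeta$.

\begin{lem}
\label{lem:invariant}
The space $U_n(\zeta)$ is invariant under $P$ and $Q$. On it, the eigenvalues of $H$ lie in $D$ and those of $M$ lie in $\Sigma^0$.
\end{lem}
\begin{proof}
For $n=0$ this is Lemma~\ref{lem:seed}. Assume it for $n$, and let $(P',Q')$ be the pair restricted to $U_n(\zeta)$. By~\eqref{eq:lift}, the space $U_{n+1}(\zeta)=U_n(\zeta)^d$ is invariant, and the pair restricted to it is the lift of $(P',Q')$. Since $\{0\}\cup F^{-1}(D)=D$, Corollary~\ref{cor:recurrence} gives the claim, once we exclude the eigenvalue $-d$ for $H$ and the eigenvalue $\gamma$ for $M$.

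An eigenvector $f\in U_{n+1}(\zeta)$ for either of these satisfies $(dP+rQ)f=0$ with $r>0$, so $Pf=Qf=0$ by positivity. By~\eqref{eq:lift}, $f=(g,0,\dots,0,-g)$ with $P'g=Q'g=0$. Then $H'g=-dg$, and $g=0$ because $-d\notin D$.
\end{proof}

\thmpp*
\begin{proof}
Let $f\in\ell^2(G\xi)$ be orthogonal to all finitely supported eigenfunctions with eigenvalue in $\Sigma^0$. Fix $\eta=\eta_0\eta_1\ldots\in G\xi$ and put
\[
h_n=\delta_{\eta_0\dots\eta_{n-1}}\otimes\varphi_{\sigma^n\eta}\in U_n(\sigma^n\eta)\subset\ell^2(G\xi).
\]
By Lemma~\ref{lem:invariant}, $h_n$ is a finite sum of such eigenfunctions, so $\langle f,h_n\rangle=0$. On the other hand, $h_n(\eta)=1$, and $h_n$ is supported on sequences that share their first $n$ letters with $\eta$. Hence $h_n\to\delta_\eta$ pointwise. Since $\|h_n\|^2\le2d$, the convergence also holds weakly, and
\[
f(\eta)=\lim_{n\to\infty}\langle f,h_n\rangle=0 .
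\]
Thus $f=0$, and these eigenfunctions span a dense subspace. The Gram--Schmidt process, applied to them within each eigenspace, preserves finiteness of supports and gives the basis. Every point of $\Sigma^0$ is an eigenvalue, being an isolated point of the spectrum by Theorem~\ref{thm:schreier}.
\end{proof}

\begin{rmk}
The statement in~\cite{GNP} is made for the set $W$ of those $\xi$ such that, for infinitely many $k$, neither $\sigma^k\xi$ nor $\sigma^{k+1}\xi$ has a prefix of the form $(d-1)^j0$. It includes the assertion that $W$ has uniform Bernoulli measure one. This holds because $W$ contains every sequence in which the block $11$ occurs infinitely often.
\end{rmk}

\section{Spectra of Cayley graphs}
\label{sec:cayley}

Here we use the same two known results as~\cite{GNP}. The first is that every spinal group is amenable. This follows from~\cite{JNS16}, and for $d=m=2$ already from~\cite{Gri84}. It cannot be dispensed with, since by Kesten's criterion~\cite{Kes59} it is equivalent to $1\in\spec(G)$. The second is the following form of Hulanicki's theorem (see~\cite[Appendices F and G]{BHV08}).

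\begin{thm}[Hulanicki]
\label{thm:hulanicki}
Let $G$ be a countable amenable group with regular representation $\lambda$, and let $\pi$ be a unitary representation of $G$. Then $\spec(\pi(z))\subset\spec(\lambda(z))$ for all $z\in\C[G]$.
\end{thm}

\thmcayley*
\begin{proof}
By Theorem~\ref{thm:schreier}, $\spec(M_\xi)=\psi^{-1}([-2,2])$ is the stated union of intervals. Theorem~\ref{thm:hulanicki}, applied to the representation on $\ell^2(G\xi)$ and to $z=\frac1{|S|}\sum_{s\in S}s$, gives $\spec(M_\xi)\subset\spec(G)$.

For the other inclusion, apply the first identity of Lemma~\ref{lem:identities} to the projections $P$ and $Q$ on $\ell^2(G)$. It reads $\psi(M)=H^2-2$. Since $0\le H^2\le4$, the spectral mapping theorem gives $\spec(G)\subset\psi^{-1}([-2,2])$.
\end{proof}

\end{document}
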